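\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Set-up}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Yt}{\widetilde{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fm}{\mathfrak{m}}
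\newcommand{\Sl}{\mathbb{S}_{\lambda}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}

\title[Normal bundles of general prime $K3$ surfaces]{Stability and holonomy of normal bundles of general prime $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aprodu, Farkas and Ortega conjectured that a general canonical curve of genus $g\ge 7$ has stable normal bundle. In this article we settle the corresponding problem for $K3$ surfaces. We show that the normal bundle of a general complex prime $K3$ surface in $\PP^g$, $g\ge4$, is slope stable if and only if $g\ge 7$. If moreover $g\neq 8$, then all its Schur powers are stable and its Hermite--Einstein holonomy is the full unitary group. For the same genera we prove that the normal bundle of a very general prime $K3$ surface is strongly stable in every positive characteristic not dividing $2g-2$. It follows that general complex prime Fano threefolds of genus at least $7$ have stable normal bundle. The proof specializes the surface to a double structure on a rational normal scroll. Because the generic surface has Picard number one, the limit can be tested against any ample class on the scroll, including classes that do not deform. For one such class the restricted normal bundle is a successive extension of line bundles of the same degree.
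\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}\label{def:stable}
Let $X$ be a smooth projective variety with an ample class $H$. The \emph{slope} of a nonzero torsion free sheaf $F$ on $X$ is $\mu_H(F)=c_1(F)\cdot H^{\dim X-1}/\rk F$. A vector bundle $V$ is \emph{stable} (resp.\ \emph{semistable}) if $\mu_H(F)<\mu_H(V)$ (resp.\ $\mu_H(F)\le\mu_H(V)$) for all subsheaves $F\subset V$ with $0<\rk F<\rk V$. In positive characteristic, $V$ is \emph{strongly stable} if its pullbacks $\Fr^{e*}V$ under the powers of the Frobenius are stable for all $e\ge0$.
\end{definition}

A smooth subvariety of projective space carries two bundles that govern its deformations, the restricted tangent bundle and the normal bundle. Deciding when they are stable is a basic problem; it is Question~1.1 of the survey \cite{CLV26}, to which we refer for the large literature on curves. Much less is known in higher dimension. Camere \cite{Cam12} proved that the restricted tangent bundle of a linearly normal $K3$ surface is stable. For normal bundles there are results on determinantal varieties \cite{KM16} and on Veronese varieties \cite{Sha24}.

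\smallskip

This article concerns the normal bundle $N_X:=N_{X/\PP^g}$ of a prime $K3$ surface $X\subset\PP^g$ of genus $g$. Its restriction to a smooth hyperplane section is the normal bundle of a canonical curve. Aprodu, Farkas and Ortega conjectured that the latter is stable for a general curve of genus $g\ge7$, and proved this for $g=7$ \cite[Conjecture~0.4, Theorem~0.3]{AFO16}. Bruns \cite{Bru17} proved it for $g=8$. In arbitrary genus one has the following theorem of Coskun, Larson and Vogt.

\begin{theorem}(\cite{CLV22})
The normal bundle of a general canonical curve of genus $g\notin\{4,6\}$ is semistable. It is stable if $g\equiv1$ or $3 \pmod 6$.
\end{theorem}

A general complex curve is a hyperplane section of a $K3$ surface exactly when $g\le 9$ or $g=11$ (see \cite{MM83}, \cite{Mu88}). So these results give the stability of $N_X$ for $g=7,8,9$ and its semistability for $g=11$. They say nothing about $N_X$ when $g=10$ or $g\ge12$.

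\smallskip

Our first result answers the question for general surfaces of every genus. For a partition $\lambda$ with at most $g-2$ parts we denote by $\Sl N_X$ the corresponding Schur power; the symmetric and exterior powers are special cases.

\begin{theorem}(see Theorem~\ref{thm:complex}, Proposition~\ref{prop:g8}, Proposition~\ref{prop:low})\label{thm:intro}
Let $X\subset\PP^g$ be a general complex prime $K3$ surface of genus $g\ge4$.
\begin{enumerate}
\item $N_X$ is stable if and only if $g\ge7$.
\item If $g\ge7$ and $g\ne8$, then $\Sl N_X$ is stable for every $\lambda$, and the Hermite--Einstein connection of $N_X$ has holonomy group $U(g-2)$.
\item If $g=8$, then $\Sym^2N_X$ is not stable.
\end{enumerate}
\end{theorem}

The method also applies to Frobenius pullbacks.

\begin{theorem}(see Theorem~\ref{thm:charp})\label{thm:intro-p}
Let $g\ge7$, $g\neq8$, and let $k$ be an uncountable algebraically closed field of characteristic $p>0$ with $p\nmid 2g-2$. The normal bundle of a general prime $K3$ surface of genus $g$ over $k$ is stable, and that of a very general one is strongly stable.
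\end{theorem}

Passing from a surface to a threefold having it as a hyperplane section, we get:

\begin{corollary}(see Corollary~\ref{cor:fano})
A general complex prime Fano threefold $Z\subset\PP^{g+1}$ of genus $g\in\{7,8,9,10,12\}$ has stable normal bundle. If $g\neq 8$, then all Schur powers of the normal bundle are stable.
\end{corollary}

These are statements about general members of their families. We do not determine which special $K3$ surfaces have unstable normal bundle, and we do not treat non-primitive polarizations.

\subsection{The main idea of the proof}

We specialize $X$ to the $K3$ carpet $\Yt$ of Gallego and Purnaprajna \cite{GP97}, a double structure on a balanced rational normal scroll $Y\subset\PP^g$. The technique of studying $N_{\Yt}$ through its restriction to $Y$ comes from \cite{GP97}; in \cite{BM25} and \cite{Muk26} it is used to compute the cohomology of twists of $N_X$. For stability there is an obstacle: $N_{\Yt}|_Y$ is not semistable for the hyperplane class $H$. We get around it in three steps. Let $f$ be the class of a ruling of $Y$.

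\begin{enumerate}
\item \emph{Freedom in the choice of polarization} (see Lemma~\ref{lem:limit}). The limit of a subsheaf of $N_X$ gives two nested subsheaves of $N_{\Yt}|_Y$. If $X$ has Picard number one, we can compute the sum of their first Chern classes in $\Pic Y$, and not only its degree. Hence we may measure slopes with any ample class on $Y$. Constraints on the determinant of a destabilizing subsheaf are also used for curves in \cite{CLV22}, where one of the proofs relies on the strong Franchetta conjecture.

\item \emph{The class $D=3H-(g+1)f$} (see Lemma~\ref{lem:conormal} and Lemma~\ref{lem:D}). From the equations of $\Yt$ found by Eisenbud and Schreyer \cite{ES19} we obtain an exact sequence
\[
0\to\OO_Y(2K_Y+H)\to N_{\Yt}^{\vee}(1)|_Y\to\OO_Y(-2f)^{\oplus g-3}\to0 .
\]
The two line bundles have the same degree with respect to $D$, and for $g\ge7$ the class $D$ is ample unless $g=8$. Together with (1), this gives stability and strong stability.

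\item \emph{Schur powers} (see Proposition~\ref{prop:Y}). The extension in (2) does not split over any summand $\OO_Y(-2f)$. As a result, a subsheaf of a Schur power with the same slope gives a subspace of the Schur module that is invariant under the unipotent radical of a maximal parabolic subgroup. The constraint from (1) then makes it invariant under $SL_{g-2}$.
\end{enumerate}

\medskip

\noindent\textbf{Conventions.} The ground field $k$ is either $\CC$ or an uncountable algebraically closed field of characteristic $p>0$ with $p\nmid 2g-2$. In particular $2$ is invertible in $k$. A \emph{general} point is a point of a suitable dense open set, and a \emph{very general} point is a point of a countable intersection of such sets. Projective bundles parametrize rank one quotients.

\section{Preliminaries on $K3$ carpets and their smoothings}

We collect the known results that we need.

\begin{definition}
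A \emph{prime $K3$ surface of genus $g$} is a smooth $K3$ surface $X\subset\PP^g$ of degree $2g-2$, embedded by a complete linear series, whose hyperplane class $H$ is primitive in $\Pic X$. We write $\cH_g$ for the open subscheme of the Hilbert scheme of $\PP^g$ parametrizing these surfaces.
\end{definition}

\begin{theorem}\label{thm:moduli}
The scheme $\cH_g$ is irreducible, and a very general $X\in\cH_g$ has $\Pic X=\ZZ H$.
\end{theorem}

Over $\CC$ this is classical (see \cite{Huy16}). In characteristic $p\nmid 2g-2$, the irreducibility is due to Madapusi Pera \cite{MP15} and the statement on the Picard group to Ogus \cite[\S2]{Ogu79}.

\smallskip

Let $2\le a\le b$ and $g=a+b+1$. Choose coordinates $x_0,\dots,x_a,y_0,\dots,y_b$ on $\PP^g$, and let $Y$ be the rational normal scroll of type $(a,b)$, parametrized by $x_i=ut^i$, $y_j=vt^j$.

\begin{definition}
The \emph{$K3$ carpet} on $Y$ is the unique subscheme $\Yt\subset\PP^g$ with $I_Y^2\subset I_{\Yt}\subset I_Y$ and $I_Y/I_{\Yt}\cong\OO_Y(K_Y)$ (see \cite[\S1]{GP97}). It satisfies $\omega_{\Yt}\cong\OO_{\Yt}$ and $H^1(\OO_{\Yt})=0$.
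\end{definition}

At each point of $Y$ there is a regular system of parameters $z_1,\dots,z_g$ of $\PP^g$ such that
\begin{equation}\label{eq:local}
I_Y=(z_1,\dots,z_{g-2}),\qquad I_{\Yt}=(z_1,\dots,z_{g-3},z_{g-2}^2).
\end{equation}
Thus $\Yt$ is a local complete intersection, and $N_{\Yt}^{\vee}=I_{\Yt}/I_{\Yt}^2$ is locally free of rank $g-2$.

\begin{theorem}(\cite[Theorem~3.2]{ES19})\label{thm:ES}
Over any field, the homogeneous ideal of $\Yt$ is generated by the quadrics
\[
x_ix_{j+1}-x_{i+1}x_j,\qquad y_iy_{j+1}-y_{i+1}y_j,\qquad x_iy_{j+2}-2x_{i+1}y_{j+1}+x_{i+2}y_j ,
\]
where $i,j$ take all values for which these expressions are defined. The same equations define a flat family over $\ZZ$.
\end{theorem}

\begin{theorem}\label{thm:smoothing}
Let $g\ge7$ and $b-a\le1$. Then $[\Yt]$ lies in the closure of $\cH_g$.
\end{theorem}

In characteristic zero this is contained in \cite[Theorem~4.4]{GP97}. We deduce the case of positive characteristic in Appendix~\ref{app}.

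\section{Normal bundles of smoothings of $K3$ carpets on rational normal scrolls}

\subsection{Set-up and notation}

In this section $g\ge7$, $a=\lfloor (g-1)/2\rfloor$ and $b=\lceil (g-1)/2\rceil$. We write the scroll as $\pi\colon Y=\PP(\cE)\to\PP^1$ with $\cE=\OO_{\PP^1}(a)\oplus\OO_{\PP^1}(b)$, so that $H^0(\cE)$ is the space of linear forms on $\PP^g$. The hyperplane class $H$ and the class $f$ of a fibre form a basis of $\Pic Y$, and
\[
H^2=g-1,\qquad H\cdot f=1,\qquad f^2=0,\qquad K_Y=-2H+(g-3)f .
\]
Since $Y$ is $\mathbb F_0$ or $\mathbb F_1$, the class $-K_Y$ is ample. We put
\[
E:=N_{\Yt}^{\vee}(1)|_Y,\qquad D:=3H-(g+1)f .
\]
For a nonzero torsion free sheaf $F$ on a smooth surface $S$ we write
\[
\nu(F):=c_1(F)/\rk F\in\Pic(S)\otimes\QQ .
\]

\begin{setup}\label{setup}
Let $(\Delta,0)$ be a smooth irreducible pointed curve over $k$, with generic point $\eta$. Let $\cX\subset\PP^g\times\Delta$ be a flat family with $\cX_0=\Yt$, whose geometric generic fibre $X$ is a smooth $K3$ surface of Picard number one. After shrinking $\Delta$, all fibres are local complete intersections. Then the conormal sheaf $N_{\cX}^{\vee}$ is locally free and restricts to the conormal sheaf of each fibre.
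\end{setup}

\subsection{Main theorem}

\begin{theorem}\label{thm:main}
In Set-up~\ref{setup}, assume that $g\neq8$.
\begin{enumerate}
\item If $k=\CC$, then $\Sl N_X$ is stable for every partition $\lambda$ with at most $g-2$ parts.
\item If $k$ has positive characteristic, then $\Fr^{e*}N_X$ is stable for every $e\ge0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\cV$ be the bundle $\Sl(N_{\cX}^{\vee}(1))$ in case (1), and $\Fr^{e*}(N_{\cX}^{\vee}(1))$ in case (2), where $\Fr$ is the absolute Frobenius. Thus $\cV|_Y$ is $\Sl E$ or $\Fr^{e*}E$. Duals and twists preserve stability, so it suffices to show that $\cV|_X$ is stable.

Both $N_X^{\vee}(1)$ and $E$ have rank $g-2$ and first Chern class $-3H$ (for $E$, see Lemma~\ref{lem:conormal}). Hence there is a rational number $\kappa_0$ such that $\nu(\cV|_X)=\kappa_0H$ and $\nu(\cV|_Y)=\kappa_0H$.

Suppose that $F\subset\cV|_X$ has rank $r$ with $0<r<\rk\cV$, and that $\mu_H(F)\ge\mu_H(\cV|_X)$. Since $X$ has Picard number one, $\nu(F)=\kappa H$ with $\kappa\ge\kappa_0$. Replacing $\Delta$ by a finite cover, we may assume that $F$ is defined over $\eta$. Lemma~\ref{lem:limit} below gives an integer $\delta\ge0$ and subsheaves $T'\subset T''\subset\cV|_Y$, of ranks $r-\delta$ and $r+\delta$, with
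\begin{equation}\label{eq:c1}
c_1(T')+c_1(T'')=2r\kappa H-\delta K_Y .
\end{equation}
By Lemma~\ref{lem:D} the class $D$ is ample, and by Proposition~\ref{prop:Y} the bundle $\cV|_Y$ is semistable with respect to $D$. Therefore
\[
2r\kappa\,(H\cdot D)+\delta\,(-K_Y\cdot D)=\big(c_1(T')+c_1(T'')\big)\cdot D\le 2r\kappa_0\,(H\cdot D).
\]
Both $H\cdot D$ and $-K_Y\cdot D$ are positive. It follows that $\kappa=\kappa_0$ and $\delta=0$, and that $T'$ and $T''$ both have the same $D$-slope as $\cV|_Y$. Then $c_1(T'')-c_1(T')$ is an effective class of $D$-degree zero, so it vanishes. Now \eqref{eq:c1} gives $\nu(T'')=\kappa_0H=\nu(\cV|_Y)$. Since $T''$ has rank $r$, this contradicts Proposition~\ref{prop:Y}.
\end{proof}

We now prove the lemma on limits of subsheaves.

\begin{lemma}\label{lem:limit}
In Set-up~\ref{setup}, let $\cV$ be a vector bundle on $\cX$, and let $F\subset\cV|_{\cX_\eta}$ be a subsheaf of rank $r>0$ with $\nu(F)=\kappa H$. Then there are an integer $\delta\ge0$ and subsheaves $T'\subset T''\subset\cV|_Y$, of ranks $r-\delta$ and $r+\delta$, which satisfy \eqref{eq:c1} in $\Pic(Y)\otimes\QQ$.
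\end{lemma}

\begin{proof}
We work over the local ring $\OO_{\Delta,0}$. Extend $F$ to the subsheaf $\cF\subset\cV$ for which $\cV/\cF$ is flat over the base. The special fibre $\cF_0$ is then a subsheaf of $\cV|_{\Yt}$. Consider the sequence
\[
0\to\cV|_Y\otimes\OO_Y(K_Y)\to\cV|_{\Yt}\to\cV|_Y\to0 .
\]
Let $T'$ be the image of $\cF_0$ in the right-hand term, and write the intersection of $\cF_0$ with the left-hand term as $T''\otimes\OO_Y(K_Y)$. This intersection contains $I_Y\cF_0=T'\otimes\OO_Y(K_Y)$. Hence $T'\subset T''$.

To find the Chern classes we use the Grothendieck groups $G_0$ of coherent sheaves. There is a specialization homomorphism $G_0(\cX_\eta)\to G_0(\Yt)$, which sends a sheaf to the special fibre of any extension that is flat over the base (see \cite[\S20.3]{Ful98}). A closed point goes to the class of a sheaf with finite support. By d\'evissage $G_0(\Yt)=G_0(Y)$, so rank and first Chern class on $Y$ define a homomorphism
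\[
\gamma\colon G_0(\cX_\eta)\longrightarrow G_0(Y)\longrightarrow\ZZ\oplus\Pic Y
\]
which vanishes on the classes of closed points. By construction,
\[
\gamma(\OO(l))=(2,\ 2lH+K_Y),\qquad
\gamma(F)=\big(\rk T'+\rk T'',\ c_1(T')+c_1(T'')+(\rk T'')K_Y\big).
\]

Choose $m>0$ such that $l:=mr\kappa$ is an integer and $(\det F)^{\otimes m}\cong\OO(l)$. The class $m[F]-(mr-1)[\OO]-[\OO(l)]$ has rank zero and trivial determinant. Since $\cX_\eta$ is a smooth surface, it is a combination of classes of closed points. Applying $\gamma$ and dividing by $m$, we get
\[
\gamma(F)=(2r,\ 2r\kappa H+rK_Y).
\]
Comparing the two expressions for $\gamma(F)$ proves the lemma, with $\delta=\rk T''-r$.
\end{proof}

\begin{lemma}\label{lem:D}
We have $(2K_Y+H)\cdot D=(-2f)\cdot D=-6$. If $g\ne8$, then $D$ is ample.
\end{lemma}

\begin{proof}
The first assertion follows from $H\cdot D=2g-4$, $f\cdot D=3$ and $2K_Y+H=-3H+2(g-3)f$. The cone of curves of $Y$ is spanned by $f$ and $C_0=H-bf$. The number $D\cdot C_0=3a-(g+1)$ equals $(g-5)/2$ for odd $g$ and $(g-8)/2$ for even $g$.
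\end{proof}

\begin{proposition}\label{prop:Y}
Assume that $g\neq8$. Let $V=\Sl E$ if $k=\CC$, and let $V=\Fr^{e*}E$ if $k$ has positive characteristic. Then $V$ is semistable with respect to $D$, and there is no subsheaf $T\subset V$ with $0<\rk T<\rk V$ and $\nu(T)=\nu(V)$.
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:Y}}

We first describe $E$ as an extension. We then prove two elementary lemmas, and use them to analyze the subsheaves of $V$.

\subsubsection{The conormal bundle of the carpet along the scroll}

Let $W:=H^0(\cE(-2))$, a vector space of dimension $g-3$.

\begin{lemma}\label{lem:conormal}
\begin{enumerate}
\item There is an exact sequence
\begin{equation}\label{eq:E}
0\to\OO_Y(2K_Y+H)\to E\to W\otimes\OO_Y(-2f)\to0,
\end{equation}
whose first term is the kernel of the differential $E\to\Omega_{\PP^g}(1)|_Y$.
\item Let $L:=\OO_Y(2K_Y+H+2f)$. The connecting map $W\to H^1(L)$ of the twist of \eqref{eq:E} by $2f$ is injective.
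\end{enumerate}
\end{lemma}

\begin{proof}
Let $s,t$ be a basis of $H^0(\OO_{\PP^1}(1))$. For $v\in H^0(\cE)$ we write $[v]$ when we regard $v$ as a linear form on $\PP^g$. For $w,w'\in W$ put
\[
Q(w,w'):=[s^2w][t^2w']-2[stw][stw']+[t^2w][s^2w'] .
\]
A change of the basis $s,t$ multiplies $Q$ by a nonzero scalar. Evaluating $Q$ on pairs of monomials gives the quadrics of the third type in Theorem~\ref{thm:ES}, the quadrics $m_{i,j+1}-m_{i+1,j}$ where $m_{i,j}=x_ix_{j+1}-x_{i+1}x_j$, and their analogues in the $y_j$. As $m_{j,i}=-m_{i,j}$ and $2$ is invertible, induction on $j-i$ shows that all $m_{i,j}$ lie in their span. So the $Q(w,w')$ generate the ideal $I$ of $\Yt$, and we have a surjection
\[
Q\colon\Sym^2W\otimes\OO_Y\longrightarrow N_{\Yt}^{\vee}(2)|_Y=E(H).
\]
Let $W_0\subset W_1\subset W\otimes\OO_Y$ be the kernels of the evaluation maps onto $\pi^*\cE(-2)$ and onto $\OO_Y(H-2f)$. They are subbundles of ranks $g-5$ and $g-4$.

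\smallskip
\emph{Step 1: the kernel of $Q$ is the subbundle $W_0\cdot W_1$.} Fix $y\in Y$, and let $\fm$ be its maximal ideal in $\OO_{\PP^g,y}$. Choose $s,t$ so that $t$ vanishes at $\pi(y)$. Choose $w_\circ\in W$ not vanishing at $y$, and dehomogenize by setting $[s^2w_\circ]=1$. Write $w(y)$ for the value of $[s^2w]$ at $y$. Then
\begin{equation}\label{eq:dQ}
Q(w,w')\equiv\big[t^2\big(w(y)w'+w'(y)w\big)\big]\pmod{\fm^2}.
\end{equation}
The map $w\mapsto w+w(y)w_\circ$ is an automorphism of $W$. Taking $w'=w_\circ$ in \eqref{eq:dQ}, we find that $[t^2w]\in I+\fm^2$ for every $w\in W$.

Now let $w$ and $w'$ lie in the fibres of $W_0$ and $W_1$ at $y$. Then $w'(y)=0$, and $w=tv$ with $v\in H^0(\cE(-3))$. Hence
\[
Q(w,w')=[s^2tv]\,[t^2w']-2\,[t^2(sv)]\,[stw']+[t^2w]\,[s^2w'] .
\]
Each term is the product of an element of $[t^2W]$ and an element of $\fm$. Therefore $Q(w,w')\in I\cap(\fm I+\fm^3)$, and this ideal equals $\fm I$ by \eqref{eq:local}. Thus $W_0\cdot W_1\subset\ker Q$. The quotient of $\Sym^2W\otimes\OO_Y$ by $W_0\cdot W_1$ is an extension of $\pi^*\Sym^2(\cE(-2))$ by $W_0(H-2f)$. It has rank $3+(g-5)=\rk E$, so
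\begin{equation}\label{eq:pres}
E(H)\cong(\Sym^2W\otimes\OO_Y)/(W_0\cdot W_1).
\end{equation}

\smallskip
\emph{Step 2: proof of (1).} Contraction with the evaluation map $W\otimes\OO_Y\to\OO_Y(H-2f)$ is a surjection
\[
\Sym^2W\otimes\OO_Y\longrightarrow W\otimes\OO_Y(H-2f),\qquad ww'\longmapsto w(y)w'+w'(y)w,
\]
with kernel $\Sym^2W_1$. By \eqref{eq:pres} it induces a surjection $E(H)\to W\otimes\OO_Y(H-2f)$ with kernel $(W_1/W_0)^{\otimes2}$. By \eqref{eq:dQ} this is also the kernel of the differential. Since
\[
c_1(W_1/W_0)=(g-5)f-(H-2f)=K_Y+H,
\]
we obtain \eqref{eq:E}.

\smallskip
\emph{Step 3: proof of (2).} Suppose that $w\in W$ lifts to a section of $E(2f)$. The composite $E(2f)\to W\otimes\OO_Y\to\pi^*\cE(-2)$ factors through the bundle $\pi^*\Sym^2(\cE(-2))\otimes\OO_Y(2f-H)$. This bundle restricts to $\OO_{\PP^1}(-1)^{\oplus3}$ on every fibre of $\pi$, so it has no sections. Hence $w$ is zero as a section of $\cE(-2)$.
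\end{proof}

\subsubsection{Two lemmas}

\begin{lemma}\label{lem:trivial}
Assume that $g\ne8$. Let $R$ be a finite dimensional vector space and $T\subset R\otimes\OO_Y$ a subsheaf. Then $c_1(T)\cdot D\le0$. If equality holds, then there is a subspace $U\subset R$ such that $T=U\otimes\OO_Y$ outside a finite set.
\end{lemma}

\begin{proof}
Let $r=\rk T$. The Pl\"ucker coordinates of $T$ are sections of $(\det T)^{-1}$, not all zero. As $D$ is ample, $c_1(T)\cdot D\le0$, and in case of equality $\det T$ is trivial. The Pl\"ucker coordinates are then constant, so $T\subset U\otimes\OO_Y$ for a subspace $U$ of dimension $r$. The quotient has rank zero and first Chern class zero, hence finite support.
\end{proof}

The second lemma is a standard trace computation of Kempf--Ness type (compare \cite{Kin94}). We denote the matrix units of $\mathfrak{gl}_n(\CC)$ by $e_{ij}$.

\begin{lemma}\label{lem:rep}
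Let $R=\Sl\CC^n$ with $n\ge2$ and $|\lambda|=d$, and let $R_i\subset R$ be the eigenspace of $e_{11}$ with eigenvalue $i$. Let $U=\bigoplus U_i$, with $U_i\subset R_i$, be a nonzero subspace preserved by $e_{12},\dots,e_{1n}$. If $n\sum i\dim U_i=d\dim U$, then $U=R$.
\end{lemma}

\begin{proof}
Choose a $U(n)$-invariant Hermitian product on $R$, so that $e_{j1}$ is the adjoint of $e_{1j}$. Let $P$ be the orthogonal projection onto $U$, and let $\|\cdot\|$ be the Hilbert--Schmidt norm. For $j\ge2$ we have $e_{1j}P=Pe_{1j}P$, so $\|e_{1j}P\|=\|Pe_{j1}P\|$ and
\[
\tr\big(P[e_{1j},e_{j1}]\big)=\|e_{j1}P\|^2-\|e_{1j}P\|^2=\|(1-P)e_{j1}P\|^2 .
\]
The sum $\sum_{j\ge2}[e_{1j},e_{j1}]$ acts on $R$ as $ne_{11}-d$. Hence
\[
\sum_{j\ge2}\|(1-P)e_{j1}P\|^2=n\sum i\dim U_i-d\dim U=0 .
\]
So $U$ is also preserved by the $e_{j1}$. The $e_{1j}$ and $e_{j1}$ generate $\mathfrak{sl}_n(\CC)$, which acts irreducibly on $R$.
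\end{proof}

\subsubsection{Subsheaves of $V$}

\begin{proof}[Proof of Proposition~\ref{prop:Y}]
By \eqref{eq:E} and Lemma~\ref{lem:D}, the bundle $V$ is a successive extension of line bundles of the same $D$-degree. Hence it is semistable with respect to $D$. Let $T\subset V$ be a nonzero subsheaf with $\nu(T)=\nu(V)$. We must show that $\rk T=\rk V$.

\smallskip
\emph{The case $V=\Fr^{e*}E$.} Put $q=p^e$ and $r=\rk T$. Pulling back \eqref{eq:E}, we get
\[
0\to\OO_Y(q(2K_Y+H))\to V\to\OO_Y(-2qf)^{\oplus g-3}\to0 .
\]
Let $i\in\{0,1\}$ be the rank of the intersection of $T$ with the first term. Since $\mu_D(T)=\mu_D(V)$, Lemma~\ref{lem:trivial}, applied to twists of this intersection and of the image of $T$ in the last term, gives
\[
c_1(T)=qi(2K_Y+H)-2q(r-i)f=-3qiH+2q\big(i(g-2)-r\big)f .
\]
This class is a multiple of $\nu(V)$, hence of $H$. Therefore $r=i(g-2)$, and so $r=g-2$.

\smallskip
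\emph{The case $V=\Sl E$.} Put $n=g-2$. After a twist we may replace $E$ by $E(2f)$, which is an extension
\[
0\to L\to E(2f)\to\OO_Y^{\oplus n-1}\to0,\qquad c_1(L)\cdot D=0,\quad c_1(L)\ne0 .
\]
Its class is a tuple $(\xi_2,\dots,\xi_n)$ of elements of $H^1(L)$. By Lemma~\ref{lem:conormal}(2) they are linearly independent.

We use the notation of Lemma~\ref{lem:rep}. In local frames adapted to the extension, the transition matrices of $E(2f)$ differ from the identity only in the first row. Such matrices preserve the subspaces $\bigoplus_{j\ge i}R_j$ of $R$. So $V$ has a decreasing filtration by subbundles $V^i$ with $V^i/V^{i+1}=R_i\otimes L^{i}$. The same matrices show that the extension $V^i/V^{i+2}$ has class
\begin{equation}\label{eq:class}
\sum_{j=2}^n e_{1j}\otimes\xi_j\ \in\ \Hom(R_i,R_{i+1})\otimes H^1(L).
\end{equation}

Let $T^i=T\cap V^i$. Then $T^i/T^{i+1}\subset R_i\otimes L^i$, and $c_1(T)\cdot D=0$. By Lemma~\ref{lem:trivial} there are subspaces $U_i\subset R_i$ and an open set $Y^\circ\subset Y$ with finite complement such that
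\[
T^i/T^{i+1}=U_i\otimes L^i\quad\text{on }Y^\circ\text{, for all }i .
\]
In particular $c_1(T)=\big(\sum i\dim U_i\big)c_1(L)$, and $U:=\bigoplus U_i$ has dimension $\rk T$. Since $\nu(V)=\frac dn\,c_1(L)$, the equality $\nu(T)=\nu(V)$ says that $n\sum i\dim U_i=d\dim U$.

Pull back the extension $V^i/V^{i+2}$ to $U_i\otimes L^i$, and push it out to $(R_{i+1}/U_{i+1})\otimes L^{i+1}$. Over $Y^\circ$ the resulting extension is split by the image of $T^i$. The restriction map $H^1(Y,L)\to H^1(Y^\circ,L)$ is injective, because $L$ has depth two at closed points. Hence the class \eqref{eq:class} maps to zero in $\Hom(U_i,R_{i+1}/U_{i+1})\otimes H^1(L)$. As the $\xi_j$ are linearly independent, $e_{1j}U_i\subset U_{i+1}$ for all $i$ and all $j\ge2$. Lemma~\ref{lem:rep} now gives $U=R$, that is, $\rk T=\rk V$.
\end{proof}

\section{Prime $K3$ surfaces and prime Fano threefolds}

In this section we pass from Theorem~\ref{thm:main} to general members of $\cH_g$, and we treat the remaining genera.

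\subsection{The case $g\ge7$, $g\neq8$}

Let $\cV$ be a vector bundle on a smooth projective family of surfaces. By \cite{Mar76}, the points of the base over which $\cV$ is geometrically stable form an open set.

By Theorems~\ref{thm:moduli} and~\ref{thm:smoothing}, the closure of $\cH_g$ contains an irreducible curve passing through $[\Yt]$ and through a surface of Picard number one. The Picard number does not drop under specialization. So the normalization of this curve carries a family as in Set-up~\ref{setup}. By Theorem~\ref{thm:main} and the irreducibility of $\cH_g$, we conclude that
\begin{equation}\label{eq:open}
\text{each bundle in Theorem~\ref{thm:main} is stable for all $X$ in a dense open subset of $\cH_g$.}
\end{equation}

\begin{theorem}\label{thm:complex}
Let $k=\CC$, $g\ge7$ and $g\ne8$. There is a dense open subset of $\cH_g$ over which $N_X$ is stable, has Hermite--Einstein holonomy $U(g-2)$, and has all its Schur powers stable.
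\end{theorem}

\begin{proof}
Put $n=g-2$. The bundle $\End_0N_X$ of traceless endomorphisms is a twist of a Schur power of $N_X$. By \eqref{eq:open}, both $N_X$ and $\End_0N_X$ are stable on a dense open set. Let $X$ lie in this set.

Fix a K\"ahler form in the class $H$. By Donaldson's theorem \cite{Don85}, the stable bundle $N_X$ has a Hermite--Einstein connection. Its holonomy group is connected, since $X$ is simply connected. Let $\mathfrak h\subset\mathfrak u(n)$ be its Lie algebra. The projection of $\mathfrak h$ to $\mathfrak{su}(n)$ is invariant under the holonomy, so it defines a holomorphic direct summand of $\End_0N_X$. Hence this projection is $0$ or $\mathfrak{su}(n)$. In the first case the holonomy is scalar and $N_X$ is a sum of line bundles, which is impossible. Therefore $\mathfrak h\supset[\mathfrak h,\mathfrak h]=\mathfrak{su}(n)$. Since $c_1(N_X)\neq0$, we get $\mathfrak h=\mathfrak u(n)$.

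The induced connection on any $\Sl N_X$ is then Hermite--Einstein with irreducible holonomy. A Hermite--Einstein bundle is a direct sum of parallel stable subbundles \cite[Chapter~V, \S8]{Kob87}, so $\Sl N_X$ is stable.
\end{proof}

\begin{theorem}\label{thm:charp}
Let $k$ have positive characteristic $p\nmid 2g-2$, and let $g\ge7$, $g\ne8$. Then $N_X$ is stable for general $X\in\cH_g$ and strongly stable for very general $X\in\cH_g$.
\end{theorem}

\begin{proof}
The first assertion is \eqref{eq:open} for $e=0$. For the second, intersect the open sets given by \eqref{eq:open} for all $e\ge0$.
\end{proof}

\subsection{The cases $g=8$ and $g\le6$}

From now until the end of this section $k=\CC$. For $g=8$ the class $D$ is nef but not ample, and the conclusion of Theorem~\ref{thm:complex} does fail. The stability of $N_X$ in this genus can be deduced from \cite{Bru17}; we give a direct argument on the surface.

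\begin{proposition}[The case $g=8$]\label{prop:g8}
Let $X$ be a general prime $K3$ surface of genus $8$. Then $N_X$ is stable and $\Sym^2N_X$ is not.
\end{proposition}

\begin{proof}
By \cite{Mu88}, $X$ is a transverse intersection of $\mathrm{Gr}(2,6)\subset\PP^{14}$ with a $\PP^8$. Let $G$ be the restriction to $X$ of the universal quotient bundle, which has rank $4$ and determinant $\OO_X(H)$. Then $N_X(-1)\cong\bigwedge^2G$. The wedge product is a nondegenerate symmetric form on $\bigwedge^2G$ with values in $\OO_X(H)$. It exhibits $\OO_X(H)$ as a quotient of $\Sym^2(N_X(-1))$ of the same slope, which proves the second assertion.

For the first assertion we may assume, by openness, that $\Pic X=\ZZ H$. We have $H^0(G^{\vee})=0$. Indeed, a nonzero section would place $X$ inside some $\mathrm{Gr}(2,5)\subset\PP^9$. Then the span $\PP^8$ of $X$ would lie in this $\PP^9$, and $X$ would contain $\mathrm{Gr}(2,5)\cap\PP^8$, which has dimension at least $5$.

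A nonzero torsion free quotient of $G$ is globally generated, so its first Chern class is $mH$ with $m\ge0$. If $m=0$, its dual is trivial, contradicting $H^0(G^\vee)=0$. Hence every subsheaf of $G$ of rank less than $4$ has degree at most $0$. In particular $G$ is stable, and so $\bigwedge^2G$ is semistable, with $\nu(\bigwedge^2G)=H/2$.

Suppose that $\bigwedge^2G$ is not stable. Then it has a saturated subsheaf $F$ of rank $2$ or $4$ with $\nu(F)=H/2$. Passing to the orthogonal complement if necessary, we may assume that $F$ has rank $2$. Then $F$ is locally free and stable with determinant $\OO_X(H)$. Since $F$ is simple and $F^{\vee}(H)\cong F$, every bilinear form $F\otimes F\to\OO_X(H)$ is alternating. So the symmetric form vanishes on $F$.

At the generic point of $X$, the subsheaf $F$ is therefore a line on the Klein quadric $\mathrm{Gr}(2,4)$. Such a line is given by a flag of subspaces of dimensions $1$ and $3$. Hence there are saturated subsheaves $G_1\subset G_3\subset G$ of ranks $1$ and $3$ with $F=G_1\otimes(G_3/G_1)$ outside a finite set. But then $H=c_1(F)=c_1(G_1)+c_1(G_3)$ has degree at most $0$, a contradiction.
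\end{proof}

In lower genus the situation is the same as for canonical curves (see \cite[Remark~1]{CLV22}).

\begin{proposition}\label{prop:low}
Let $X$ be a general prime $K3$ surface of genus $g$. Then $N_X$ is strictly semistable for $g=5$, and is not semistable for $g=4,6$.
\end{proposition}

\begin{proof}
For $g=4$ and $g=5$ the surface is a complete intersection, and $N_X$ is $\OO_X(2)\oplus\OO_X(3)$ and $\OO_X(2)^{\oplus3}$ respectively. For $g=6$ it is a quadric section of a quintic del Pezzo threefold \cite{Mu88}. So $\OO_X(2)\subset N_X$, whereas $\nu(N_X)=\frac74H$.
\end{proof}

\subsection{Prime Fano threefolds}

By a prime Fano threefold of genus $g$ we mean a smooth threefold $Z\subset\PP^{g+1}$, embedded by $|-K_Z|$, whose Picard group is generated by $K_Z$.

\begin{corollary}\label{cor:fano}
Let $Z$ be a general prime Fano threefold of genus $g\in\{7,8,9,10,12\}$. Then $N_{Z/\PP^{g+1}}$ is stable. If $g\neq8$, then all its Schur powers are stable.
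\end{corollary}

\begin{proof}
Consider the pairs $(Z,X)$ in which $X$ is a smooth hyperplane section of $Z$. By \cite{Bea04}, the forgetful map from the stack of such pairs to the stack of polarized $K3$ surfaces of genus $g$ is smooth and dominant. So a general hyperplane section $X$ of a general $Z$ satisfies Theorem~\ref{thm:complex} or Proposition~\ref{prop:g8}. Now $N_{Z/\PP^{g+1}}|_X=N_X$. A subsheaf violating the stability of $\Sl N_{Z/\PP^{g+1}}$ would restrict, on a general $X$, to a subsheaf violating the stability of $\Sl N_X$.
\end{proof}

\appendix
\section{Smoothing of $K3$ carpets in positive characteristic}\label{app}

Here we prove Theorem~\ref{thm:smoothing} when $k$ has characteristic $p\nmid 2g-2$. It is needed only for Theorem~\ref{thm:charp}. The argument uses Lemma~\ref{lem:conormal}, which does not depend on any smoothing.

\begin{proof}[Proof of Theorem~\ref{thm:smoothing} in positive characteristic]
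\emph{Step 1: the carpet is unobstructed.} The structure sequence of $Y\subset\Yt$ and the dual of \eqref{eq:E} give
\begin{gather*}
0\to N_{\Yt}|_Y\otimes\OO_Y(K_Y)\to N_{\Yt}\to N_{\Yt}|_Y\to0,\\
0\to\OO_Y(H+2f)^{\oplus g-3}\to N_{\Yt}|_Y\to\OO_Y(-2K_Y)\to0 .
\end{gather*}
Pushing forward to $\PP^1$ shows that the line bundles of classes $H+2f$, $-2K_Y$, $H+2f+K_Y$ and $-K_Y$ have no higher cohomology. Hence $H^1(N_{\Yt})=0$, and $H^0(N_{\Yt})\to H^0(\OO_Y(-2K_Y))$ is surjective. Let $\Lambda$ be the ring of Witt vectors of $k$. Since $\Yt$ is a local complete intersection, the Hilbert scheme of $\PP^g_\Lambda$ is smooth over $\Lambda$ at $[\Yt]$. Let $\mathcal M$ be the connected component of its smooth locus that contains $[\Yt]$.

\smallskip
\emph{Step 2: a smoothing.} The class $-2K_Y$ is very ample, so it has a section $\varphi$ with smooth zero scheme. Lift $\varphi$ to $H^0(N_{\Yt})$, and choose a smooth curve in $\mathcal M_k$ through $[\Yt]$ with this tangent vector. Let $\tau$ be a local parameter of the curve. By \eqref{eq:local}, the completed local ring of the total space at a point $y\in Y$ has the form
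\[
k[[u_1,u_2,z,\tau]]/(z^2+\tau\Phi).
\]
By Lemma~\ref{lem:conormal}(1), the sheaf $\OO_Y(-2K_Y)$ is the cokernel of $T_{\PP^g}|_Y\to N_{\Yt}|_Y$. Therefore $\Phi(u_1,u_2,0,0)$ is a local equation of the zero scheme of $\varphi$.

Suppose that the generic fibre is not smooth. By properness, some branch of the relative singular locus on which $\tau\ne0$ passes through a point $y\in Y$. Along this branch
\[
z^2+\tau\Phi=0,\qquad 2z+\tau\,\partial_z\Phi=0,\qquad \partial_{u_1}\Phi=\partial_{u_2}\Phi=0 .
\]
The first two equations give $\Phi=-\tau(\partial_z\Phi)^2/4$. So $\Phi$, $\partial_{u_1}\Phi$ and $\partial_{u_2}\Phi$ all vanish at $y$, contrary to the choice of $\varphi$.

Thus a general fibre $X$ is smooth. Since $\omega_{\Yt}\cong\OO_{\Yt}$ and $H^1(\OO_{\Yt})=0$, it is a $K3$ surface. It is nondegenerate of degree $2g-2$, hence embedded by a complete linear series.

\smallskip
\emph{Step 3: the smoothing is prime.} By Theorem~\ref{thm:ES}, the carpet over $\Lambda$ is a section of $\mathcal M$. The generic fibre of $\mathcal M$ is smooth and connected and has a rational point, so it is geometrically irreducible. By Theorem~\ref{thm:smoothing} in characteristic zero, the smooth surfaces that it parametrizes are prime $K3$ surfaces.

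Suppose that $\OO_X(1)\cong B^{\otimes m}$ with $m\ge1$. Then $m$ divides $2g-2$, so it is invertible in $k$. Lift $[X]$ to a $\Lambda$-point of $\mathcal M$. At each infinitesimal order, $m$ times the obstruction to lifting $B$ is the obstruction to lifting $\OO(1)$, which vanishes. Lifts of line bundles are unique because $H^1(\OO_X)=0$. By Grothendieck's existence theorem, $\OO(1)$ is an $m$-th power on the lifted surface. Hence $m=1$, and $[X]\in\cH_g$.
\end{proof}

\end{document}
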